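\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The second eigenvalue of sparse hypergraphs: designs and regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How small can the second eigenvalue of a $k$-uniform hypergraph be if each set of $k-1$ vertices lies in about $d$ edges? Friedman and Wigderson showed that the answer is $\sqrt d$ up to a power of $\log n$, provided that $d\gtrsim\log n$. We prove that the order $\sqrt d$ is attained for every $d\ge1$. It is attained by a random hypergraph once its excess edges are trimmed, and also by almost complete designs. In particular, there are partial Latin squares with $(1-o(1))n^2$ filled cells in which every box has discrepancy at most a constant times the square root of its volume. This is an approximate form of a conjecture of Linial and Luria, and we prove it in all dimensions.
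\end{abstract}

\maketitle

\section{Introduction}

\subsection{Randomness and regularity}
Independent random choices spread points evenly over large sets, but they leave clumps in small ones. Algebraic constructions can be perfectly balanced on small sets, but their structure often shows on large ones. For example, a random $n\times n$ array of $n$ symbols repeats some symbol about $\log n/\log\log n$ times in one row. The addition table of a cyclic group has no such repetitions, yet it has a block of linear size from which a constant fraction of the symbols is missing. An optimal expander has to avoid both defects.

\subsection{Hypergraphs and their second eigenvalue}
A {\em $k$-tensor} is a real array $A=(A_e)$ indexed by $e=(e_1,\dots,e_k)\in[n]^k$. Its {\em spectral norm} is
$$
\|A\|=\max\Big\{\sum_e A_e\,x^1_{e_1}\cdots x^k_{e_k}:\ \|x^1\|_2=\dots=\|x^k\|_2=1\Big\}.
$$
A {\em fiber} is a set of $n$ indices obtained by fixing all coordinates but one. We write $J$ for the all-ones tensor.

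The {\em adjacency tensor} $A$ of a $k$-uniform hypergraph on $[n]$ has $A_e$ equal to the multiplicity of the edge $\{e_1,\dots,e_k\}$. We write $J_0$ for the adjacency tensor of the complete hypergraph. The {\em codegree} of a set of $k-1$ vertices is the number of edges that contain it.

Following J.~Friedman and A.~Wigderson \cite{FW}, we call the norm of $A$ minus its constant part the {\em second eigenvalue}. For random hypergraphs with average codegree $d\gtrsim\log n$, they bounded it by $O(\sqrt d\,\log^{k/2}n)$. The corresponding lower bound is of order $\sqrt d$.

For graphs, the order $\sqrt d$ is attained even when $d$ is a constant. This holds for random regular graphs \cite{FKS}, and for Erd\H os--R\'enyi graphs with the high-degree vertices removed \cite{FO}. Is the same true for hypergraphs?

\subsection{Main results}
The answer is yes, and one may even require the hypergraph to be almost regular.

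\begin{theorem}[Almost complete designs]\label{thm: designs}
Let $k\ge3$, let $n$ be sufficiently large in terms of $k$, and put $\e=n^{-1/(k+2)}$. For every integer $1\le d\le n$, the following hold with a constant $C$ that depends only on $k$.
\begin{enumerate}
\item There is a $k$-tensor $A$ with non-negative integer entries and all fiber sums at most $d$ such that
$$
\|A-\alpha J\|\le C\sqrt d,\qquad \alpha=\frac{(1-\e)^2d}{n}.
$$
\item There is a $k$-uniform hypergraph on $[n]$, with multiple edges allowed, whose codegrees are at most $d$ and whose adjacency tensor satisfies
$$
\|A-\alpha J_0\|\le C\sqrt d,\qquad \alpha=\frac{(1-\e)^2d}{n-k+1}.
$$
\end{enumerate}
The average fiber sum in (1) and the average codegree in (2) are at least $(1-3\e)d$.
\end{theorem}

\begin{remark}[Optimality]
The order $\sqrt d$ cannot be improved as long as $\alpha\le1/2$. Indeed, some fiber has sum at least $d/2$, and $(a-\alpha)^2\ge a/4$ for all integers $a\ge0$. After centering, this fiber has Euclidean norm at least $\sqrt{d/8}$. The spectral norm dominates the Euclidean norm of each fiber.
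\end{remark}

Consider the case $d=1$. A zero-one $k$-tensor with exactly one $1$ in each fiber is called a {\em high-dimensional permutation}; for $k=3$ it is a Latin square. N.~Linial and Z.~Luria \cite{LL} conjectured that there are arbitrarily large high-dimensional permutations in which every box $B=S_1\times\dots\times S_k$ contains $|B|/n+O(\sqrt{|B|})$ ones. Testing Theorem~\ref{thm: designs} on indicator vectors gives this error term if a vanishing fraction of the fibers may be left empty.

\begin{corollary}[Discrepancy]\label{cor: discrepancy}
Let $k$, $n$ and $\e$ be as above. There is a zero-one $k$-tensor $A$ with at most one $1$ in each fiber, and with at most a $3\e$ fraction of empty fibers, such that
$$
\Big|\sum_{e\in B}A_e-\frac{(1-\e)^2|B|}{n}\Big|\le C\sqrt{|B|}\qquad\text{for every box }B.
$$
\end{corollary}

Part (2) of the theorem gives a similar statement for partial Steiner systems. We do not obtain exactly regular hypergraphs, and in particular we do not prove the conjecture of \cite{LL} for complete Latin squares.

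Our second theorem extends the result of U.~Feige and E.~Ofek \cite{FO} from graphs to hypergraphs. To {\em trim} a hypergraph at level $D$, list its edges in a uniformly random order. Keep an edge if, for each of its $(k-1)$-subsets, it is among the first $D$ edges of the list that contain this subset.

\begin{theorem}[Regularization]\label{thm: trimming}
Let $n\ge k\ge2$ and $d,r\ge1$. Consider a random $k$-uniform hypergraph on $[n]$ whose edges appear independently, each with probability at most $d/n$. Trim it at level $\lceil2d\rceil$, and let $\tilde A$ be the adjacency tensor of the result. Then, with probability at least $1-2n^{-r}$,
$$
\|\tilde A-\E\tilde A\|\le Cr\sqrt d,
$$
where $C$ depends only on $k$. An edge that is present is deleted with probability at most $ke^{-d/3}$. The same statements hold for $k$-tensors with independent Bernoulli entries, trimmed along fibers.
\end{theorem}

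If all edge probabilities are equal, then $\E\tilde A$ is a multiple of $J_0$ by symmetry.

\subsection{What if we keep the old mean?}\label{s: old mean}
Fix $d$ and let all edge probabilities equal $d/n$. Some trimming is necessary, since the largest codegree tends to infinity with $n$. For graphs, one can trim and still compare the result with the mean of the {\em original} adjacency matrix \cite{LLV}.

This fails for $k\ge3$. Trimming removes a positive fraction of the edges, and there are of order $n^{k-1}$ edges. Testing on constant vectors therefore gives $\|\tilde A-\E A\|\ge c(d,k)\,n^{k/2-1}$. So the deleted edges cannot be treated as an error term. We have to recenter, and to prove concentration for the dependent entries of $\tilde A$ directly.

\subsection{Other related results}
The closest earlier work on random hypergraphs that we know of is due to Z.~Zhou and Y.~Zhu \cite{ZZ}; see also \cite{LCL}. For $d\gtrsim\log n$ they obtain the bound $O(\sqrt d\,\log^{k-2}n)$. They also regularize sparser tensors with density $p\gtrsim n^{-m}$, where $k/2\le m\le k-1$, and obtain the bound $O(\sqrt{n^mp})$. When $k\ge3$ and $p=d/n$, this exceeds $\sqrt d$ by a power of $n$.

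A general inequality of M.~Boedihardjo \cite{B} for tensors with independent entries loses only an additive power of $\log n$. It thus gives the order $\sqrt d$ once $d$ exceeds a power of $\log n$. Our concern is with small $d$ and with almost regular hypergraphs, where the entries cannot be independent.

For complete Latin squares, Linial and Luria \cite{LL} constructed examples in which every {\em empty} box has volume $O(n^2)$. M.~Kwan and B.~Sudakov \cite{KS} proved that a random Latin square has discrepancy $O(\sqrt{|B|}\log n+n\log^2n)$ on every box $B$.

\section{The method}

\subsection{Three kinds of indices}
Fix unit vectors $x^1,\dots,x^k$, and for $e\in[n]^k$ put
\begin{equation}\label{eq: u}
u_e=x^1_{e_1}\cdots x^k_{e_k},\qquad \zeta_e=\min_i|x^i_{e_i}|.
\end{equation}
The argument of J.~Kahn and E.~Szemer\'edi \cite{FKS} for graphs separates the small values of $u_e$ from the large ones. We divide the large ones once more, and call an index $e$
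\begin{itemize}
\item {\em light} if $|u_e|\le\sqrt d/n$;
\item {\em medium} if $\sqrt d/n<|u_e|\le\sqrt d\,\zeta_e^2$;
\item {\em heavy} otherwise.
\end{itemize}
The light indices need a Gaussian tail bound around the exact mean. The medium ones need only a Poisson upper tail, in which constant factors may be lost. The heavy ones are controlled deterministically by the fiber sums.

We group the medium indices according to the single number $\zeta_e$. Each group is then determined by the coordinates that are at least of this size. As a result, the costs of the union bounds can be summed over all scales with no logarithmic loss.

\subsection{A roadmap of the proof}
In Section~\ref{s: criterion} we turn this decomposition into a criterion, Theorem~\ref{thm: criterion}, which assumes no independence.

In Section~\ref{s: designs} we build designs by a random greedy process, in the tradition of \cite{Rodl,Spencer}. As in some versions of the nibble (see \cite{AKS,MR}), we discard additional candidates in order to equalize their chances of survival. This makes the mean of every linear statistic exactly computable. We then obtain the two tail bounds from two exponential supermartingales, whose constants do not depend on how close to completion we run the process.

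Theorem~\ref{thm: trimming} is proved in Section~\ref{s: trimming} by the entropy method. Section~\ref{s: questions} lists some open problems.

\section{Preliminaries}

\subsection{Notation}
The letter $C$ denotes constants that depend only on $k$, and logarithms are natural. For two tensors we write $\ip{A}{B}=\sum_eA_eB_e$.

\subsection{Positions and lines}\label{s: lines}
We treat tensors and hypergraphs together. In each case there is a set $E\subset[n]^k$ of {\em positions} and a family of subsets of $E$ called {\em lines}.
\begin{itemize}
\item For tensors, $E=[n]^k$ and the lines are the fibers. Put $N=n$.
\item For hypergraphs, $E$ consists of the increasing $k$-tuples, which we identify with $k$-sets. A line consists of all $k$-sets that contain a given $(k-1)$-set. Put $N=n-k+1$.
\end{itemize}
In both cases each position lies on $k$ lines, each line has $N$ positions, and two distinct lines share at most one position. There are at most $kn^{k-1}$ lines. The intersection of a fiber with $E$ is contained in a line.

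Functions on $E$ are extended by zero to $[n]^k$. In the hypergraph case, the adjacency tensor is the sum of the $k!$ transposes of its restriction to $E$, and the same holds for the centered tensor. So it suffices to bound the norm of the restriction.

\subsection{Jump processes}
Consider a Markov jump process $(Y_t)_{t\le T}$ on a finite state space, with bounded time-dependent rates, stopped at a stopping time $\tau$. Let $\Phi(t,y)$ be Lipschitz in $t$, and write $\Phi_t=\Phi(t,Y_t)$. For a transition, let $\Delta$ denote the resulting increment of $\Phi$. Suppose that for almost every $t$, in every state that can be occupied at time $t<\tau$,
\begin{equation}\label{eq: generator}
\partial_t\Phi+\sum_{\text{transitions}}\text{rate}\cdot(e^{\Delta}-1)\le0.
\end{equation}
Then Dynkin's formula shows that $\exp(\Phi_{t\wedge\tau})$ is a supermartingale. Hence
\begin{equation}\label{eq: supermartingale}
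\E\exp(\Phi_{T\wedge\tau})\le\exp(\Phi_0).
\end{equation}

\subsection{Concentration}
The next lemma is a form of the exponential Efron--Stein inequality of S.~Boucheron, G.~Lugosi and P.~Massart.

\begin{lemma}[Entropy method]\label{lem: entropy}
Let $Z$ be a bounded function of finitely many independent variables $\omega_e$. For each $e$, let $Z_e$ be a function of the variables other than $\omega_e$ such that $|Z-Z_e|\le b$. Put $V=\sum_e(Z-Z_e)^2$. If $0<\theta\le1/b$ and $\theta^2\le\gamma/2$, then
$$
\E e^{\theta(Z-\E Z)}\le\E e^{\gamma V}.
$$
\end{lemma}

\begin{proof}
Let $0<s\le\theta$ and $\psi(y)=e^y-y-1$. The modified logarithmic Sobolev inequality \cite[Theorem~6.6]{BLM} states that
$$
\Ent(e^{sZ})\le\sum_e\E\big[e^{sZ}\psi(-s(Z-Z_e))\big].
$$
Since $\psi(y)\le y^2$ on $[-1,1]$, the right side is at most $s^2\E[e^{sZ}V]$. Put $\Lambda=\log\E e^{\gamma V}$. The duality formula for entropy gives
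$$
\gamma\E[e^{sZ}V]\le\Ent(e^{sZ})+\Lambda\E e^{sZ}.
$$
As $s^2\le\gamma/2$, it follows that $\Ent(e^{sZ})\le(2s^2\Lambda/\gamma)\E e^{sZ}$. This says that the derivative of $s^{-1}\log\E e^{sZ}$ is at most $2\Lambda/\gamma$. Integrating from $0$ to $\theta$, we get $\log\E e^{\theta(Z-\E Z)}\le2\theta^2\Lambda/\gamma\le\Lambda$.
\end{proof}

We will also use Finner's inequality \cite{Finner}. If $G_1,\dots,G_m$ are non-negative functions of independent variables, and each variable enters at most $k$ of them, then
\begin{equation}\label{eq: Finner}
\E\prod_iG_i\le\prod_i\big(\E G_i^k\big)^{1/k}.
\end{equation}

\section{From exponential moments to the spectral norm}\label{s: criterion}

\begin{theorem}[A criterion]\label{thm: criterion}
Let $n,k\ge2$, $d>0$, $K\ge1$ and $\theta\in(0,1]$. Let $\xi$ be a random $k$-tensor with non-negative entries, let $\mu$ be a fixed tensor with $0\le\mu_e\le Kd/n$, and let $\Omega$ be an event. Assume the following.
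\begin{itemize}
\item[(F)] On $\Omega$, all fiber sums of $\xi$ are at most $d$.
\item[(G)] For every tensor $h$ with entries in $[-1,1]$,
$$
\E\ind_\Omega\exp\big(\theta\ip{h}{\xi-\mu}\big)\le\exp\Big(\frac{Kd}{n}\sum_eh_e^2\Big).
$$
\item[(P)] For every tensor $v$ with non-negative entries,
$$
\E\ind_\Omega\exp\big(\theta\ip{v}{\xi}\big)\le\exp\Big(\frac{Kd}{n}\sum_e(e^{v_e}-1)\Big).
$$
\end{itemize}
Then for every $r\ge1$,
$$
\P\Big(\Omega\cap\Big\{\|\xi-\mu\|>\frac{CKr}{\theta}\sqrt d\Big\}\Big)\le2n^{-r}.
$$
\end{theorem}

We use the notation \eqref{eq: u}; note that $\sum_eu_e^2=1$. The assumptions of the theorem are in force throughout this section.

\subsection{Heavy indices}

\begin{lemma}[Heavy indices]\label{lem: heavy}
On $\Omega$, all unit vectors $x^1,\dots,x^k$ satisfy
$$
\sum_{e\text{ heavy}}\xi_e|u_e|\le k\sqrt d.
$$
\end{lemma}

\begin{proof}
Put $w_{e,i}=\prod_{l\ne i}|x^l_{e_l}|$. Let $e$ be heavy, and let $i$ attain the minimum in $\zeta_e$. Then $\zeta_ew_{e,i}=|u_e|>\sqrt d\,\zeta_e^2$, so $\zeta_e<w_{e,i}/\sqrt d$ and $|u_e|\le w_{e,i}^2/\sqrt d$.

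For fixed $i$, the quantity $w_{e,i}^2$ is constant on each fiber in direction $i$, and its values on these fibers add up to $1$. By (F), $\sum_e\xi_ew_{e,i}^2\le d$. Summing over $i$ finishes the proof.
\end{proof}

\subsection{Medium indices}

\begin{lemma}[Medium indices]\label{lem: medium}
On $\Omega$, outside an event of probability at most $n^{-r}$, all unit vectors $x^1,\dots,x^k$ satisfy
$$
\sum_{e\text{ medium}}\xi_e|u_e|\le\frac{CKr}{\theta}\sqrt d.
$$
\end{lemma}

\begin{proof}
{\bf Step 1: Levels.}
Put $t_j=4^j/n$. Say that a coordinate $x^i_a$ has {\em level} $j\ge1$ if $t_{j-1}<(x^i_a)^2\le t_j$, and level $0$ if $(x^i_a)^2\le1/n$. A level $j\ge1$ can occur only if $4^{j-1}<n$, and we consider only such $j$.

Define $\bar x^i$ by replacing each coordinate of level $j\ge1$ by $\sqrt{t_j}$, and each coordinate of level $0$ by zero. Then $\|\bar x^i\|_2^2\le4$. Put $\bar u_e=\bar x^1_{e_1}\cdots\bar x^k_{e_k}$. Let $U_j$ be the set of indices $e$ for which the lowest level among $x^1_{e_1},\dots,x^k_{e_k}$ is $j$ and
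$$
\sqrt d/n<\bar u_e\le2^k\sqrt d\,t_j.
$$
A medium index has $\zeta_e^2>1/n$, so it satisfies $|u_e|\le\bar u_e\le2^k|u_e|$ and belongs to some $U_j$ with $j\ge1$. It therefore suffices to bound $\sum_jZ_j$, where
$$
Z_j=\sum_{e\in U_j}\xi_e\bar u_e.
$$

Let $\pi_j\in\mathbb Z_{\ge0}^{kn}$ be the vector that records $\max(\ell-j+1,0)$ for each coordinate of level $\ell$, and let $M_j$ be the sum of its entries. We call $\pi_j$ the {\em pattern} at level $j$. It determines $U_j$ and the values of $\bar u$ on $U_j$.

A coordinate of level $\ell\ge1$ contributes at most $t_\ell\sum_{i\ge0}(i+1)4^{-i}\le2t_\ell$ to $\sum_jt_jM_j$. Hence
\begin{equation}\label{eq: mass}
\sum_jt_jM_j\le8k.
\end{equation}
Each $e\in U_j$ uses a coordinate of level exactly $j$, and there are at most $M_j$ such coordinates. Hence
\begin{equation}\label{eq: variance}
\sum_{e\in U_j}\bar u_e^2\le4^{k-1}t_jM_j.
\end{equation}

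\medskip
{\bf Step 2: One pattern.}
Fix $j$ and a pattern at level $j$ that arises from unit vectors. Put
$$
\lambda_j=\frac{j}{2^k\sqrt d\,t_j},\qquad v_e=\lambda_j\bar u_e\ind_{\{e\in U_j\}}.
$$
Then $0\le v_e\le j$, so $e^{v_e}-1\le v_e+e^jv_e^2/2$. By \eqref{eq: variance},
$$
\frac dn\cdot\frac{e^j}{2}\sum_ev_e^2\le\frac{j^2(e/4)^j}{8}\,M_j\le M_j.
$$
Now (P) and Markov's inequality show that on $\Omega$, outside an event of probability at most $e^{-s}$,
\begin{equation}\label{eq: one pattern}
\theta Z_j\le\frac{Kd}{n}\sum_{e\in U_j}\bar u_e+\frac{KM_j+s}{\lambda_j}.
\end{equation}

\medskip
{\bf Step 3: All patterns.}
Choose
$$
s=3jM_j+2kn8^{-j}+(r+1)\log n.
$$
Then $e^{-s}\le8^{-jM_j}(1-8^{-j})^{kn}n^{-r-1}$. The sum of $8^{-jM_j}$ over all vectors in $\mathbb Z_{\ge0}^{kn}$ equals $(1-8^{-j})^{-kn}$, and there are at most $n$ levels. So on $\Omega$, outside an event of probability at most $n^{-r}$, inequality \eqref{eq: one pattern} holds for all levels and all patterns.

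It remains to sum \eqref{eq: one pattern} over $j$. The sets $U_j$ are disjoint, and $\bar u_e\le(n/\sqrt d)\bar u_e^2$ on them. So the first terms add up to at most $4^kK\sqrt d$. The second terms add up to at most
$$
2^k\sqrt d\,\sum_j\Big((K+3)t_jM_j+2k\,2^{-j}+(r+1)\frac{t_j\log n}{j}\Big).
$$
The first summand is controlled by \eqref{eq: mass}, and the second is a geometric series. For the third, the levels with $4^j\le\sqrt n$ contribute $O(n^{-1/2}\log n)$ to $\sum_jt_j(\log n)/j$. The other levels have $\log n\le3j$, and $\sum_jt_j\le6$. The total is thus at most $CKr\sqrt d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: criterion}}
Take a $(1/2k)$-net $\mathcal N$ of the unit sphere with $|\mathcal N|\le(4k+1)^n$. Replacing the vectors by net points one at a time, we see that
$$
\|\xi-\mu\|\le2\max_{x^1,\dots,x^k\in\mathcal N}\ip{u}{\xi-\mu}.
$$
Fix $x^1,\dots,x^k\in\mathcal N$. Put $h_e=nu_e/\sqrt d$ for light $e$, and $h_e=0$ otherwise. Then $|h_e|\le1$ and $(d/n)\sum_eh_e^2\le n$. By (G) and Markov's inequality,
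$$
\sum_{e\text{ light}}u_e(\xi_e-\mu_e)\le\frac{K+k\log(4k+1)+r}{\theta}\sqrt d
$$
on $\Omega$, outside an event of probability at most $(4k+1)^{-kn}e^{-rn}$. The union of these events over $\mathcal N^k$ has probability at most $n^{-r}$.

For the other indices, we have
$$
\sum_{e\text{ not light}}\mu_e|u_e|\le\frac{Kd}{n}\cdot\frac{n}{\sqrt d}\sum_eu_e^2=K\sqrt d,
$$
and the contribution of $\xi$ is bounded by Lemmas~\ref{lem: heavy} and \ref{lem: medium}. Adding these estimates proves the theorem. \qed

\section{Designs: proof of Theorem~\ref{thm: designs}}\label{s: designs}

\subsection{A greedy process with equal death rates}
We work in either of the two settings of Section~\ref{s: lines}. For a position $e$, let $\Gamma(e)$ be the union of the $k$ lines through $e$. Thus $e\in\Gamma(e)$, and $f\in\Gamma(e)$ if and only if $e\in\Gamma(f)$. For $\e\in(0,1)$, put
$$
T=\log(1/\e),\qquad\rho(t)=\frac{1-\e}{N}\,e^{(k-1)t}.
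$$

The state of the process is a pair $(S,\LL)$, where $S$ is the set of {\em selected} positions and $\LL$ is the set of {\em live} positions. Initially $S=\emptyset$ and $\LL=E$. The {\em load} of a line $F$ is
$$
X_F=\rho(t)\,|F\cap\LL|.
$$
All loads start at $1-\e$. We stop at the first time $\tau$ when some load reaches $1$, or at time $T$ if that comes earlier. Until then, each live position $e$ undergoes two kinds of transitions.
\begin{itemize}
\item {\em Selection}, at rate $\rho(t)$: we add $e$ to $S$ and remove all of $\Gamma(e)$ from $\LL$.
\item {\em Discarding}, at rate $k-\rho(t)|\Gamma(e)\cap\LL|$: we remove $e$ alone from $\LL$.
\end{itemize}
The second rate is non-negative, because before time $\tau$ we have
\begin{equation}\label{eq: loads}
\rho(t)\,|\Gamma(e)\cap\LL|\le k.
\end{equation}
Also $\rho(t)\le1$ whenever $t<\tau$ and $\LL\ne\emptyset$.

Two properties are built into the definition. The set $S$ meets each line at most once, and {\em every live position leaves $\LL$ at total rate exactly $k$}. Let $\Omega$ be the event that no load reaches $1$ by time $T$, and let $\xi$ be the indicator of the final set $S$.

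\begin{lemma}[The process does not stop early]\label{lem: stop}
We have
$$
\P(\Omega^c)\le kn^{k-1}\exp\Big(-\frac{\e^{k+1}N}{2k^2}\Big).
$$
\end{lemma}

\begin{proof}
Fix a line $F$, write $X=X_F$, and for $\lambda>0$ let
$$
\Phi=\lambda X-\frac{\lambda^2k^2}{2}\int_0^t\rho(s)\,ds.
$$
We check \eqref{eq: generator}. Selections inside $F$ decrease $\Phi$, so we may omit them. Any other transition removes some number $j\le k$ of positions from $F\cap\LL$, since a line other than $F$ meets $F$ at most once.

Selections inside $F$ occur at total rate $X$. So each live position of $F$ is removed by the other transitions at rate $k-X$. Summing over those transitions, we get
$$
\sum\text{rate}\cdot\rho j=X(k-X),\qquad\sum\text{rate}\cdot(\rho j)^2\le k\rho X(k-X)\le k^2\rho.
$$
Since $e^{-y}-1\le-y+y^2/2$ for $y\ge0$, the left side of \eqref{eq: generator} is at most
$$
\lambda(k-1)X-\lambda X(k-X)=\lambda X(X-1)\le0.
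$$
We have $\int_0^T\rho\le\rho(T)$. By \eqref{eq: supermartingale}, the probability that $\tau\le T$ and $X\ge1$ at time $\tau$ is at most $\exp(-\lambda\e+\lambda^2k^2\rho(T)/2)$. Choose $\lambda=\e/(k^2\rho(T))$, use $\rho(T)\le\e^{1-k}/N$, and sum over the lines.
\end{proof}

\subsection{The Gaussian bound}
For the rest of this section, put
$$
\theta=\frac{1}{(2k+1)^2+4k},\qquad\alpha_0=\frac{(1-\e)^2}{N}.
$$

\begin{lemma}[Gaussian moments]\label{lem: Gaussian}
For every $h:E\to[-1,1]$,
$$
\E\ind_\Omega\exp\Big(\theta\sum_{e\in E}h_e(\xi_e-\alpha_0)\Big)\le\exp\Big(\theta\alpha_0\sum_{e\in E}h_e^2\Big).
$$
\end{lemma}

\begin{proof}
Let $q(t)=\rho(t)(1-e^{t-T})$. Apart from early stopping, this is the probability that a position that is live at time $t$ gets selected by time $T$. It satisfies
$$
q'-kq=-\rho,\qquad0\le q\le\rho,\qquad q(0)=\alpha_0,\qquad q(T)=0.
$$
Consider
$$
\Phi=\theta\sum_{e\in S}h_e+\theta q(t)\sum_{e\in\LL}(h_e+h_e^2).
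$$
It suffices to check \eqref{eq: generator}, since the lemma then follows from \eqref{eq: supermartingale}.

Write $Q=\rho\sum_{e\in\LL}h_e^2$. Each live position is selected at rate $\rho$ and leaves $\LL$ at rate $k$. Therefore
\begin{equation}\label{eq: drift}
\partial_t\Phi+\sum\text{rate}\cdot\Delta
=\theta\rho\sum_{e\in\LL}h_e+\theta(q'-kq)\sum_{e\in\LL}(h_e+h_e^2)=-\theta Q.
\end{equation}

When $e$ is selected, \eqref{eq: loads} gives
$$
|\Delta|\le\theta\Big(|h_e|+2\rho\sum_{f\in\Gamma(e)\cap\LL}|h_f|\Big)\le\theta(2k+1)\le1.
$$
By the Cauchy--Schwarz inequality, it also gives
$$
\Delta^2\le\theta^2(2k+1)\Big(h_e^2+2\rho\sum_{f\in\Gamma(e)\cap\LL}h_f^2\Big).
$$
Multiply by $\rho$, sum over $e\in\LL$, and use \eqref{eq: loads} for $f$. This shows that selections contribute at most $\theta^2(2k+1)^2Q$ to $\sum\text{rate}\cdot\Delta^2$.

When $e$ is discarded, we have $|\Delta|\le2\theta\rho|h_e|\le1$, and the rate is at most $k$. As $\rho\le1$, these transitions contribute at most $4k\theta^2Q$. By the choice of $\theta$,
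$$
\sum\text{rate}\cdot\Delta^2\le\theta Q.
$$
Together with \eqref{eq: drift} and the inequality $e^\Delta-1\le\Delta+\Delta^2$ for $|\Delta|\le1$, this gives \eqref{eq: generator}.
\end{proof}

\subsection{The Poisson bound}
The last proof breaks down for large weights, because one selection may then remove a large amount of live weight. But a line can supply only one selected position, however much weight it carries. We exploit this by paying a price $\varphi_F$ for each line $F$ in advance, and in return scaling the weights on $F$ by $e^{-\varphi_F}$. The best prices solve a convex problem of the kind familiar from matrix scaling.

\begin{lemma}[Poisson moments]\label{lem: Poisson}
For every $v:E\to[0,\infty)$,
$$
\E\ind_\Omega\exp\Big(\theta\sum_{e\in E}v_e\xi_e\Big)\le\exp\Big(\frac{2\theta}{N}\sum_{e\in E}(e^{v_e}-1)\Big).
$$
\end{lemma}

\begin{proof}
{\bf Step 1: The potential.}
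For a vector $\varphi=(\varphi_F)$ indexed by the lines, write $\varphi(e)=\sum_{F\ni e}\varphi_F$. Let $\Phi=\theta\Psi$, where
$$
\Psi=\sum_{e\in S}v_e+\min_{\varphi\ge0}\Big[\sum_F\varphi_F+2\rho(t)\sum_{e\in\LL}(e^{v_e}-1)e^{-\varphi(e)}\Big].
$$
The minimum is attained and is non-negative. It is Lipschitz in $t$, being a minimum of uniformly Lipschitz functions. Taking $\varphi=0$ shows that $\Psi_0\le(2/N)\sum_e(e^{v_e}-1)$. So again it suffices to check \eqref{eq: generator}.

Fix a time, a state and a minimizer $\varphi$. Put
$$
a_e=2\rho\,(e^{v_e}-1)e^{-\varphi(e)},\qquad W=\sum_{e\in\LL}a_e.
$$
Increasing $\varphi_F$ cannot decrease the expression in brackets. Hence
\begin{equation}\label{eq: cap}
\sum_{e\in F\cap\LL}a_e\le1\qquad\text{for every line }F.
\end{equation}

\medskip
{\bf Step 2: The increments.}
We bound the minimum at later times and in new states by substituting particular prices. Keeping $\varphi$ fixed as $t$ increases shows that $\partial_t\Psi\le(k-1)W$ wherever this derivative exists.

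For a transition, let $s$ be the sum of $a_f$ over the positions $f$ that it removes from $\LL$. By \eqref{eq: cap}, $s\le k$. Since every live position is removed at rate $k$,
$$
\sum\text{rate}\cdot s=kW.
$$

If a position is discarded, we keep $\varphi$ and get $e^\Delta\le e^{-\theta s}$. If $e$ is selected, the $k$ lines through $e$ have no live positions afterwards, so we may reset their prices to zero. This gives
$$
\Delta\le\theta\big(v_e-\varphi(e)-s\big).
$$
Since $y^\theta\le1+\theta(y-1)$ for $y>0$, and since $\varphi(e)\ge0$, we have
$$
e^{\theta(v_e-\varphi(e))}\le1+\theta\,(e^{v_e}-1)e^{-\varphi(e)}=1+\frac{\theta a_e}{2\rho}.
$$
Thus $e^\Delta\le e^{-\theta s}+\theta a_e/(2\rho)$ for the selection of $e$.

\medskip
{\bf Step 3: Summation.}
For $0\le s\le k$ we have $e^{-\theta s}-1\le-\theta s(1-\theta k/2)$. Each selection has rate $\rho$. So the left side of \eqref{eq: generator} is at most
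$$
\theta W\Big[(k-1)+\frac12-k\Big(1-\frac{\theta k}{2}\Big)\Big]=\frac{\theta W}{2}\,(\theta k^2-1)\le0.
$$
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: designs}}
Take $\e=n^{-1/(k+2)}$ and run $d$ independent copies of the process. Let $\xi$ now be the sum of their outputs, and let $\Omega$ be the event that none of them stops early. For large $n$ we have $N\ge n/2$, and Lemma~\ref{lem: stop} gives
$$
\P(\Omega^c)\le kn^k\exp\big(-n^{1/(k+2)}/4k^2\big)=o(1).
$$

Each copy selects at most one position on a line, so (F) holds. Put $\alpha=d\alpha_0$ and $\mu=\alpha\ind_E$. Multiplying the estimates of Lemmas~\ref{lem: Gaussian} and \ref{lem: Poisson} over the $d$ copies gives (G) and (P) with $K=4$. By Theorem~\ref{thm: criterion} with $r=1$, we have $\|\xi-\mu\|\le C\sqrt d$ with probability $1-o(1)$. This is the bound in part (1). Summing over the $k!$ transposes gives the bound in part (2).

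Finally, test these bounds on constant unit vectors. The sum of the entries of $A$ differs from that of $\alpha J$, or of $\alpha J_0$, by at most $C\sqrt d\,n^{k/2}$. So the average fiber sum, or the average codegree, is at least
$$
(1-\e)^2d-C\sqrt d\,n^{1-k/2}\ge(1-3\e)d
$$
for $k\ge3$ and large $n$. \qed

\section{Regularization: proof of Theorem~\ref{thm: trimming}}\label{s: trimming}

We again use positions and lines. Let $\eta_e$, $e\in E$, be independent Bernoulli variables with means $p_e\le d/n$, and put $D=\lceil2d\rceil\le3d$. Let $\omega_e$ be uniform on $[0,1]$ if $\eta_e=1$, and let $\omega_e=\infty$ otherwise. These variables are taken to be independent.

Rank the present positions of each line in increasing order of $\omega_e$. Let $\xi_e=1$ if $e$ is present and has rank at most $D$ on each of its $k$ lines, and let $\xi_e=0$ otherwise. Then $\xi$ is the trimmed tensor.

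If $Y$ is the number of present positions in a fixed subset of a line, then
\begin{equation}\label{eq: overflow}
\P\{Y\ge D\}\le2^{-D}\E2^Y\le2^{-D}e^d\le e^{-D/6}.
\end{equation}
In particular, a present position is deleted with probability at most $ke^{-d/3}$.

\begin{lemma}[Trimming preserves concentration]\label{lem: trimmed}
Let $\theta=1/(5(k+1))$. For every $h:E\to[-1,1]$,
$$
\E\exp\big(\theta\ip{h}{\xi-\E\xi}\big)\le\exp\Big(\sum_ep_eh_e^2\Big).
$$
\end{lemma}

\begin{proof}
{\bf Step 1: Removing one position.}
Let $Z=\ip{h}{\xi}$, and let $Z_e$ be the value of $Z$ after $\omega_e$ is replaced by $\infty$. For a line $F$, let $y_F=|h_f|$ if $F$ has a present position $f$ of rank $D+1$, and let $y_F=0$ otherwise.

If $e$ is absent, then $Z_e=Z$. If $e$ is present, its removal can change $\xi_f$ for $f\ne e$ only when $e$ and $f$ lie on a common line, on which $e$ has rank at most $D$ and $f$ has rank $D+1$. Therefore
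$$
|Z-Z_e|\le|h_e|+\sum_{F\ni e}y_F\ind_{\{e\text{ has rank at most }D\text{ on }F\}}\le k+1.
$$
Each $y_F$ appears here for at most $D$ positions $e$. By the Cauchy--Schwarz inequality,
$$
V=\sum_e(Z-Z_e)^2\le(k+1)\Big(\sum_e\eta_eh_e^2+D\sum_Fy_F^2\Big).
$$

\medskip
{\bf Step 2: The exponential moment of $V$.}
Put $\gamma=1/(12k(k+1))$ and $\sigma^2=\sum_ep_eh_e^2$. Another application of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: two factors}
\big(\E e^{\gamma V}\big)^2\le\E\exp\Big(\frac1{6k}\sum_e\eta_eh_e^2\Big)\cdot\E\exp\Big(\frac D{6k}\sum_Fy_F^2\Big).
\end{equation}
The first factor is at most $e^{\sigma^2}$ by independence.

For the second factor, note that $f$ can have rank $D+1$ on $F$ only if $f$ and at least $D$ other positions of $F$ are present. By \eqref{eq: overflow},
$$
\E y_F^2\le e^{-D/6}\sum_{f\in F}p_fh_f^2.
$$
Since $y_F^2\le1$, convexity gives
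$$
\E e^{Dy_F^2/6}\le1+e^{D/6}\,\E y_F^2\le\exp\Big(\sum_{f\in F}p_fh_f^2\Big).
$$
The variable $y_F$ depends only on $(\omega_f)_{f\in F}$, and each position lies on $k$ lines. By \eqref{eq: Finner}, the second factor in \eqref{eq: two factors} is also at most $e^{\sigma^2}$.

We have shown that $\E e^{\gamma V}\le e^{\sigma^2}$. Since $\theta\le1/(k+1)$ and $\theta^2\le\gamma/2$, Lemma~\ref{lem: entropy} completes the argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: trimming}]
Apply Theorem~\ref{thm: criterion} with $D$ in place of $d$, with $\mu=\E\xi$ and $K=1$, and with $\Omega$ the whole probability space. Condition (F) holds by construction, and (G) is Lemma~\ref{lem: trimmed}. Since $\xi\le\eta$ and $\theta\le1$, every $v\ge0$ satisfies
$$
\E e^{\theta\ip{v}{\xi}}\le\prod_e\E e^{v_e\eta_e}\le\exp\Big(\sum_ep_e(e^{v_e}-1)\Big),
$$
which is (P). Thus $\|\xi-\E\xi\|\le Cr\sqrt d$ with probability at least $1-2n^{-r}$. For hypergraphs, it remains to sum over the $k!$ transposes.
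\end{proof}

\section{Further questions}\label{s: questions}

\begin{enumerate}
\item Can the hypergraphs in Theorem~\ref{thm: designs} be made {\em exactly regular}, subject to the divisibility conditions? For $d=1$, this would prove the conjecture of \cite{LL}. By Theorem~\ref{thm: criterion}, it is enough to find one distribution on high-dimensional permutations that satisfies (G) and (P) with $\mu=J/n$.

\item Does a {\em uniformly random Latin square} satisfy $\|A-J/n\|=O(1)$ with high probability? Our proof tolerates an extra factor $e^{O(n)}$ in (G), whereas the comparison of probabilities used in \cite{KS} loses a factor $e^{O(n\log^2n)}$.

\item Our constants grow at least exponentially with $k$. What is the correct {\em dependence on $k$}?

\item Is there an {\em explicit construction} with constant $d$ and second eigenvalue bounded independently of $n$?
\end{enumerate}

\end{document}
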